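\documentclass[preprint,amsmath,amssymb,aip,cha]{revtex4-1}

\begin{document}

\title{Detecting chaos in damped and time-varying beams through an iterated frequency map analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Frequency map analysis flags an orbit as chaotic when its tunes change. With radiation damping or ramped fields, the tunes of regular orbits change as well, and the usual diffusion indicator has a floor proportional to the damping rate $\epsilon$. We prove that repeating the tune difference $m$ times, with $m$ suitably large, lowers this floor beyond all orders in $\epsilon$, while the response to a tune jump remains at least of order $1/m$. The result holds near analytic Diophantine tori with any number $d$ of degrees of freedom. It includes weak self-consistent collective forces, uniformly in the number of particles. We then determine the smallest tune jump that any method can detect from $N$ turns of such a system. For badly approximable tunes, its logarithm is in the worst case of order $-[N\log(1+1/(N\sqrt\epsilon))]^{1/(d+1)}$. The iterated indicator attains this limit when $N$ is of order $\epsilon^{-1/2}$.
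\end{abstract}

\maketitle

\begin{quotation}
A regular orbit of a conservative system keeps its frequencies forever, so that a change of frequency reveals chaos. Beams in real rings radiate, interact and move through fields that vary in time. Their frequencies drift even when the motion is perfectly ordered, and the drift can hide the signal one is looking for. This paper gives a simple modification of Frequency Map Analysis which ignores the drift and remains sensitive to irregular changes. It also shows how small such a change can be before no method is able to see it.
\end{quotation}

\section{Introduction}

Low emittance rings operate in a regime where lattice non-linearities, synchrotron radiation and collective forces act together~\cite{Zampetakis}. The standard tool for studying the first of these effects is the Frequency Map Analysis (FMA) of Laskar~\cite{Laskar93,Laskar99}. Its use in accelerators was reviewed by Papaphilippou~\cite{Papaphilippou}, who showed, for tracking and for measured data, how the tune difference between two successive time spans locates chaotic motion. That review closes by asking for an extension to collective motion in a six-dimensional, time-varying phase space with radiation damping.

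We provide such an extension when these effects are weak, with size $\epsilon$ per turn, and the particles are close to a torus. There are two results. The first concerns an explicit indicator $D_m$, whose case $m=1$ is the usual tune difference. For $N\lesssim\epsilon^{-1/2}$ turns near a torus of Diophantine exponent $\tau$, a suitable $m$ gives
\begin{equation}
|D_m|\le C\exp\big(-cN^{1/(\tau+1)}\big)\;,
\label{eq:floor}
\end{equation}
whereas the usual indicator is of order $\epsilon N$ even for a damped integrable lattice. The second result gives matching upper and lower bounds on the resolution of all methods, linear or not. Both are mathematical statements, and no simulation is reported.

Section~\ref{sec:model} introduces the model and derives the form of its turn-by-turn signal. Earlier methods and the new indicator are discussed in section~\ref{sec:indicator}, and the resolution limit is established in section~\ref{sec:limit}. Section~\ref{sec:appl} explains how the results apply to tracking and to kicked beams, and is followed by a summary.

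\section{Beam dynamics with damping, ramps and collective forces}
\label{sec:model}

\subsection{The one-turn map}

Consider $P\ge1$ particles $X=(x^1,\dots,x^P)$, with $x^a\in\mathbb R^{2d}$, and a scalar signal $u_n$ recorded on each turn:
\begin{equation}
x^a_{n+1}=F(x^a_n,\epsilon n)+\epsilon\,g^a(X_n,\sqrt\epsilon\,n)\;,\qquad
u_n=h(X_n,\sqrt\epsilon\,n)\;,\qquad 0\le n<N\;.
\label{eq:map}
\end{equation}
The map $F$ represents the lattice and its ramp, and need not be close to integrable. The terms $g^a$ need not be symplectic. They contain the damping, with any partition among the planes, the forces between particles, and small slow modulations. Six-dimensional motion corresponds to $d=3$.

Vectors carry the maximum norm, except that $|k|=\sum|k_i|$ for $k\in\mathbb Z^d$. The distance of $\xi$ to $2\pi\mathbb Z$, or to $2\pi\mathbb Z^d$ for a vector, is denoted by $\langle\xi\rangle$. We make three assumptions.

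\begin{enumerate}
\item[(i)] $F(x,t)$ is real analytic, and exact symplectic in $x$. It has an analytic embedded torus $\Pi$, with $F(\Pi(\theta),0)=\Pi(\theta+\omega)$, whose tunes $\omega/2\pi$ satisfy
\begin{equation}
\langle k\cdot\omega\rangle\ge\gamma|k|^{-\tau}\;,\qquad k\in\mathbb Z^d\setminus\{0\}\;.
\label{eq:dio}
\end{equation}
\item[(ii)] For some phases $\theta^a$, put $X_*(\psi)=(\Pi(\theta^a+\psi))_{a\le P}$. The real functions $g^a(X,s)$ and $h(X,s)$ extend holomorphically, with modulus at most $M$, to all $X$ within $\rho$ of $X_*(\mathbb T^d)$ and all $s$ within $1$ of $[0,\sqrt\epsilon N]$.
\item[(iii)] $|X_0-X_*(0)|\le r$, where $r>0$ and $r\ge\sqrt\epsilon$.
\end{enumerate}

A sequence $u_0,\dots,u_{N-1}$ produced in this way, by an orbit that stays in the domain of (ii), is called a \emph{regular record}. Positive constants $c$, $C$, with or without subscripts, depend only on $F$, $\Pi$, $\rho$, $M$ and the Diophantine constants. They do not depend on $P$, $N$, $r$ or $\epsilon$.

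For FMA, $u_n$ is the phase advance $\arg(Z_{n+1}/Z_n)$ of the complex amplitude $Z$ in one plane, whose time average is $2\pi$ times the tune~\cite{Bartolini,Bazzani}. A continuous branch of it satisfies (ii), for suitable $\rho$ and $M$, when $Z$ stays away from zero on $X_*(\mathbb T^d)$.

\subsection{Coordinates near the torus}
\label{sec:coord}

We use the adapted frame of KAM theory~\cite{LGJV}. The pull-back of the symplectic form by $\Pi$ is invariant under the rotation, hence constant. It is also exact, hence zero. If $\mathsf J$ is the symplectic matrix and $Q=-\mathsf J\Pi'(\Pi'^T\Pi')^{-1}$, we therefore have $\Pi'^T\mathsf J\Pi'=0$ and $\Pi'^T\mathsf JQ=1$. Thus $x=\Pi(\theta)+Q(\theta)y$ is an analytic chart near the torus, and the $y$-component of a vector $w$ at $\Pi(\theta)$ is $\Pi'(\theta)^T\mathsf Jw$.

This component is preserved by $DF(\cdot,0)$, which is symplectic and carries $\Pi'(\theta)$ to $\Pi'(\theta+\omega)$. With $t=\epsilon n$, one turn of each particle thus reads
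\begin{equation}
\bar\theta=\theta+\omega+O(|y|+|t|+\epsilon)\;,\qquad
\bar y=y+t f_1(\theta)+O(|y|^2+|t|^2+\epsilon)\;,
\label{eq:chart}
\end{equation}
where $f_1(\theta)=\Pi'(\theta+\omega)^T\mathsf J\,\partial_tF(\Pi(\theta),0)$. By exactness, $\partial_tF\circ F^{-1}$ has a single-valued Hamiltonian. So $f_1$ is the gradient of a periodic function and has zero mean. By Eq.~\eqref{eq:dio}, the equation $\beta(\theta+\omega)-\beta(\theta)=f_1(\theta)$ has an analytic solution. Replacing $y$ by $\tilde y=y-t\beta(\theta)$ removes the term $tf_1$ and leaves the form of the remainders unchanged.

Now write $\theta^a_n=\theta^a_0+n\omega+\phi^a_n$ and $\tilde y^a_n=y^a_0+r\eta^a_n$, and collect all $\phi^a$ and $\eta^a$ in one vector $v$. For bounded $v$ and $rn<1$, we have $y=O(r)$, $|t|\le r$ and $\epsilon\le r^2$. All increments of $v$ are then $O(r)$, so that
\begin{equation}
v_{n+1}=v_n+r\,G(v_n,n\omega,rn)\;,\qquad v_0=0\;,\qquad u_n=H(v_n,n\omega,rn)\;.
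\label{eq:slow}
\end{equation}
The estimates~\eqref{eq:chart} hold on a fixed complex neighbourhood, for each particle separately. Hence, for small $r$, the functions $G(v,\psi,s)$ and $H(v,\psi,s)$ are holomorphic and bounded by some $M_1$ on a domain $|v|<\rho_1$, $|\mathrm{Im}\,\psi|<2\sigma$, $|s|<1$. The constants $M_1$, $\rho_1$ and $\sigma$ are independent of $P$, $r$ and $\epsilon$.

\subsection{Two-scale form of the signal}

Equation~\eqref{eq:slow} describes slow motion under fast quasi-periodic forcing. Exponentially accurate averaging goes back to Neishtadt~\cite{Neishtadt} and, for quasi-periodic forcing, to Sim\'o~\cite{Simo}. We need it in the form of a modulated Fourier expansion~\cite{CHL}, with separate cut-offs in the two time scales and with constants independent of the dimension of $v$. For a polynomial $U$, let $\|U\|$ be the sum of the moduli of its coefficients.

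\medskip
\noindent{\bf Lemma 1.} {\it There is a constant $R>0$ with the following property. Let $K,p\ge1$ be integers, $\mu=r/R$ and $\delta=(2/\pi)\gamma K^{-\tau}$. If $\mu N\le1$ and $8\mu p\le\delta$, every regular record has the form
\begin{equation}
u_n=\sum_{|k|\le K}U_k(\mu n)\,e^{ink\cdot\omega}+e_n\;,\qquad
|e_n|\le C\big(e^{-\sigma K}+(\mu N)^p\big)\;,
\label{eq:twoscale}
\end{equation}
where the $U_k$ are polynomials of degree less than $p$ and $\sum_k\|U_k\|\le C$.}
\medskip

\noindent{\it Proof.} For a series $V(\psi,z)=\sum V_{kl}\,z^le^{ik\cdot\psi}$, put $\|V\|=\sum|V_{kl}|e^{\sigma|k|}$. This norm is submultiplicative. Expand $G=\sum G_{jkl}(v,\dots,v)\,e^{ik\cdot\psi}s^l$ in symmetric $j$-linear maps. Cauchy's estimates and the polarisation inequality bound their norms by $M_1(e/\rho_1)^je^{-2\sigma|k|}$, in any dimension. For $R\le1/2$, the maps
\[
\mathcal G(V)=G(V,\psi,Rz)\;,\qquad \mathcal H(V)=H(V,\psi,Rz)
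\]
are therefore bounded and Lipschitz on the ball $\|V\|\le\rho_2=\rho_1/(2e)$, with a constant $M_2\ge M_1$ independent of $R$. Fix $R$ so small that $4RM_2\le\min(\rho_2,1/2)$ and that section~\ref{sec:coord} applies for $r\le R$.

Let $\mathcal P$ retain the terms with $|k|\le K$ and $l<p$. For $W=\mathcal PW$ we first solve
\begin{equation}
V(\psi+\omega,z+\mu)-V(\psi,z)=\mu W(\psi,z)\;,\qquad V(0,0)=0\;.
\label{eq:linear}
\end{equation}
Let $S$ be the shift $z\to z+\mu$. Since $\delta\le2$, on polynomials of degree at most $p$ we have
\[
\|S-1\|\le(1+\mu)^p-1\le2\mu p\le\delta/4\le1/2\;.
\]
For $k\ne0$ the equation is $(e^{ik\cdot\omega}S-1)V_k=\mu W_k$. As $|e^{ik\cdot\omega}-1|\ge\delta$, it has a solution with $\|V_k\|\le(2\mu/\delta)\|W_k\|\le\|W_k\|$.

For $k=0$, write $V_0(z)=\int_0^zY$, with $\deg Y<p$. The equation becomes $\int_0^1Y(z+\mu t)\,dt=W_0(z)$. The operator on the left is within $1/2$ of the identity, so $\|V_0\|\le\|Y\|\le2\|W_0\|$. After subtracting the constant $V(0,0)$, we obtain a linear solution operator $V=\mathcal KW$ for Eq.~\eqref{eq:linear}, of norm at most $4$.

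By the choice of $R$, the map $V\mapsto R\,\mathcal K\mathcal P\mathcal G(V)$ is a contraction of the ball. Its fixed point satisfies
\[
V(\psi+\omega,z+\mu)-V(\psi,z)=r\,\mathcal G(V)-r\,(1-\mathcal P)\mathcal G(V)\;.
\]
For real $\psi$ and $|z|\le\mu N$, the last term is at most $rM_2\mathcal E$, where $\mathcal E=e^{-\sigma K}+(\mu N)^p$. Thus $\tilde v_n=V(n\omega,\mu n)$ starts at zero and solves Eq.~\eqref{eq:slow} up to $rM_2\mathcal E$ per turn.

Both sequences stay in the ball of radius $\rho_2$, because $|v_n|\le rnM_1\le RM_1$ by induction. The discrete Gronwall inequality gives $|v_n-\tilde v_n|\le rn\,e^{Crn}M_2\mathcal E\le C\mathcal E$. Finally, take for $U_k$ the Fourier coefficients of $\mathcal P\mathcal H(V)$. This truncation costs another $M_2\mathcal E$. \hfill$\square$

\section{Chaos detection -- the iterated diffusion indicator}
\label{sec:indicator}

The precision of FMA is well understood for exactly quasi-periodic signals. Laskar~\cite{Laskar99} obtained a tune error $O(N^{-4})$ with the Hanning window, and higher powers with smoother windows. Weighted Birkhoff averages converge faster than any power~\cite{DasYorke} and serve as chaos indicators~\cite{SanderMeiss,Bazzani}. For analytic Diophantine signals, Tong and Li~\cite{TongLiFMA} recently proved that suitable windows give an error $O(\exp(-cN^\zeta))$, for any $\zeta<1/(\tau+1)$. They also gave lower bounds for weighted averages~\cite{TongLiOpt}. Ruth and Bindel~\cite{RuthBindel} adapt the weights to the orbit. All these results assume constant frequencies.

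In dissipative systems, frequency analysis has been applied to attractors~\cite{Celletti,Locatelli}, and weighted averages to decaying waves of fixed frequency~\cite{TongLiDecay}. Russo {\it et al.}~\cite{Russo} recover a constant tune from a signal of varying amplitude, with a numerically observed error $O(N^{-4})$. The closest work is that of Fu and Laskar~\cite{FuLaskar}, who represent slowly diffusing or dissipated solutions numerically, using varying frequencies and amplitudes. We know of no earlier bound of the type~\eqref{eq:floor} for orbits with drifting tunes.

A better window does not remove the drift. Take $d=1$, a phase advance $\omega+\alpha(I-1)$ and a damped action $I_n=e^{-\epsilon n}$. Average the phase advance over two successive spans of $L$ turns, with any weights $w_n\ge0$ of sum one. The difference of the averages is
\begin{equation}
\alpha\,(1-e^{-\epsilon L})\sum_{n<L}w_ne^{-\epsilon n}=\alpha\epsilon L\,\big(1+O(\epsilon L)\big)\;,
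\label{eq:classical}
\end{equation}
although the motion is regular.

Let $(Tu)_n=u_{n+1}$, and define
\begin{equation}
\Delta=(1-T^L)\,\frac1L\sum_{j=0}^{L-1}T^j\;,\qquad
|\hat\Delta(\xi)|=\frac{|1-e^{iL\xi}|^2}{L\,|1-e^{i\xi}|}\;,
\label{eq:Delta}
\end{equation}
where $\hat w(\xi)=\sum w_je^{ij\xi}$ for a filter $\sum w_jT^j$. Up to the factor $2\pi$, $(\Delta u)_n$ is one component of the diffusion vector of Ref.~\cite{Papaphilippou}, with the tunes measured by the average phase advance. The \emph{iterated indicator} is
\begin{equation}
D_m(n)=\kappa^{-m}\,(\Delta^mu)_n\;,\qquad \kappa=\max_\xi|\hat\Delta(\xi)|\;.
\label{eq:Dm}
\end{equation}
Taking $\xi=\pi/L$ shows that $\kappa\ge4/\pi$. The indicator uses a window of at most $2mL$ turns, starting at turn $n$. Its weights are differences of a discrete B-spline, of the kind familiar from spline wavelets~\cite{Unser}. They involve neither the tunes nor the damping law.

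\medskip
\noindent{\bf Theorem 1.} {\it There is $c_0>0$ such that the following holds for $rN\le c_0$, $m\ge1$ and $L\ge120\,m^\tau/\gamma$.
\begin{enumerate}
\item[(a)] On every window of a regular record, $|D_m|\le Ce^{-cm}$.
\item[(b)] A step of height $J$ added to the signal changes $D_m$ by at least $|J|/(10m)$, for a suitable position of the window relative to the step.
\item[(c)] A stationary fluctuation whose spectral density is at least $\Sigma_0$ on $|\xi|\le6/L$ produces a response of mean square at least $\Sigma_0/(16\pi mL)$.
\end{enumerate}}

Choosing $m\simeq cN^{1/(\tau+1)}$ and $L=\lfloor N/2m\rfloor$ gives Eq.~\eqref{eq:floor}. With $r=\sqrt\epsilon$ and $N\simeq c_0\epsilon^{-1/2}$, the floor on regular orbits becomes
\begin{equation}
|D_m|\le C\exp\big(-c\,\epsilon^{-1/(2\tau+2)}\big)\;.
\label{eq:best}
\end{equation}
By (c), the rms response to broad-band fluctuations keeps the order $\sqrt{\Sigma_0/N}$ of the usual indicator. Jumps or fluctuations of size $\epsilon^q$, with any fixed $q$, therefore stand above the floor for small $\epsilon$. For $q>1$ they lie below the floor~\eqref{eq:classical}.

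\medskip
\noindent{\it Proof.} We begin with an estimate that is used again later. On sequences $U(\mu n)e^{in\xi}$ with $\deg U<p$, the operator $T$ acts on $U$ as $e^{i\xi}S$. Suppose that $\mu pL\le1$ and $\langle\xi\rangle\ge A/L$, with $A\ge2\pi$. Then $\|S^L\|\le(1+\mu L)^p\le e$ and $\|S-1\|\le2/L\le A/(\pi L)$. Since $|e^{i\xi}-1|\ge2A/(\pi L)$, we get $\|(T-1)^{-1}\|\le\pi L/A$. From $\Delta=-L^{-1}(T^L-1)^2(T-1)^{-1}$ it follows that, on these sequences,
\begin{equation}
\|T^L\|\le e\;,\qquad\|\Delta\|\le\pi(1+e)^2/A<44/A\;.
\label{eq:far}
\end{equation}

For (a), take $c_0\le R/e$ and $K=p=m$. As $2mL\le N$, we have $\mu pL\le1$ and $8\mu p\le8/L\le\delta$, so Lemma~1 applies. The term $k=0$ is a polynomial of degree less than $m$, and $(1-T^L)^m$ annihilates it. All the other terms satisfy Eq.~\eqref{eq:far} with $A=120$. Since $44/120<1/e$, and $|U(z)|\le\|U\|$ for $|z|\le1$, together they contribute at most $Ce^{-m}$.

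It remains to bound the effect of $e_n$. The weights $w$ of $D_m$ satisfy $|\hat w|\le|\hat\Delta|$, so Parseval's identity gives $\sum w_j^2\le2/L$. By the Cauchy--Schwarz inequality, $\sum|w_j|\le2\sqrt m$. The remainder thus contributes at most $C\sqrt m\,(e^{-\sigma m}+e^{-m})$.

For (b), consider any filter with at most $\ell$ consecutive weights, of sum zero. Its responses to a unit step are the tails $s_j=\sum_{i\ge j}w_i$. Summation by parts gives $\hat w(\xi)=(1-e^{-i\xi})\sum_{j\ge1}s_je^{ij\xi}$, whence
\begin{equation}
\max_j|s_j|\ge\frac{|\hat w(\xi)|}{\ell\,|\xi|}\;.
\label{eq:step}
\end{equation}
On $[-\pi,\pi]$ we have $|\hat\Delta(\xi)|\le2\pi/(L|\xi|)$. The maximum $\kappa\ge4/\pi$ is therefore reached at some $|\xi_*|<5/L$. For $D_m$ we have $|\hat w(\xi_*)|=1$ and $\ell=2mL$, which proves (b).

For (c), the mean square is $(2\pi)^{-1}\int|\hat w|^2\Sigma\,d\xi$, where $\Sigma$ is the spectral density. Bernstein's inequality gives $|\hat w'|\le2mL$. Hence $|\hat w|\ge1/2$ on the interval of length $1/(2mL)$ centred at $\xi_*$, and this interval lies in $|\xi|\le6/L$. \hfill$\square$

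\section{The resolution limit of all detection methods}
\label{sec:limit}

\subsection{The smallest detectable tune jump}

A sudden tune change, such as the one caused by a fast resonance crossing, is the elementary event of tune diffusion. We use it to compare methods. Fix $F$, $\Pi$, $\rho$ and $M$, set $r=\sqrt\epsilon$, and let $n_0=\lfloor\frac12\min(N,c_0/r)\rfloor$, with $c_0$ a sufficiently small constant.

A \emph{test} is any rule that accepts or rejects a record of length $N$. It may depend on $F$, $\omega$ and $\epsilon$. It \emph{resolves} $J$ if it accepts every regular record, and rejects every regular record to which a step of modulus at least $J$ has been added at turn $n_0$. Let $J_*$ be the infimum of the values that some test resolves.

The lower bound uses the simultaneous Diophantine condition
\begin{equation}
\langle n\omega\rangle\ge\gamma\,n^{-1/\tau'}\;,\qquad n\ge1\;.
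\label{eq:dual}
\end{equation}
Necessarily $\tau'\le d\le\tau$. Almost every $\omega$ satisfies Eqs.~\eqref{eq:dio} and~\eqref{eq:dual} with both exponents arbitrarily close to $d$. For badly approximable tunes, both hold with $\tau=\tau'=d$~\cite{Cassels}. Define
\begin{equation}
\Lambda_\tau=\left[N\log\Big(1+\frac1{N\sqrt\epsilon}\Big)\right]^{1/(\tau+1)}\;.
\end{equation}

\noindent{\bf Theorem 2.} {\it Let $\epsilon$ be small and $(\log1/\epsilon)^\tau\le N\le c/\epsilon$.
\begin{enumerate}
\item[(a)] For every lattice satisfying (i), $J_*\le\exp(-c\Lambda_\tau)$.
\item[(b)] For a linear lattice whose tunes also satisfy Eq.~\eqref{eq:dual}, with $\rho$ small and $M$ large enough, $J_*\ge\exp(-C\Lambda_{\tau'})$. This holds for the phase advance of a single particle, even if the test is given all its phase space coordinates.
\item[(c)] If in (b) the perturbation $g$ is required to be independent of time, then still $J_*\ge\exp\big(-C[N\log(1/\epsilon)]^{1/(\tau'+1)}\big)$.
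\end{enumerate}}

For badly approximable tunes the bounds (a) and (b) match:
\begin{equation}
\log\frac1{J_*}\asymp
\begin{cases}
\big[N\log\frac1{\epsilon N^2}\big]^{1/(d+1)}\;, & N\le c_0\,\epsilon^{-1/2}\;,\\[4pt]
\epsilon^{-1/(2d+2)}\;, & N\ge c_0\,\epsilon^{-1/2}\;.
\end{cases}
\label{eq:law}
\end{equation}
By (c), the first line is also the exact order for static damping alone, as long as $N\le\epsilon^{-b}$ with a fixed $b<1/2$.

Parts (a) and (b) of Theorem~1, used with a window of half the length, show that $D_m$ resolves $C\exp(-cN^{1/(d+1)})$ for $N\le c_0\epsilon^{-1/2}$. It thus misses only the logarithm in the first line, and it attains the second. In particular, no method improves on the exponent in Eq.~\eqref{eq:best} for the class~\eqref{eq:map}.

Two elementary facts about the range of the theorem are needed:
\begin{equation}
c\log(1/\epsilon)\le\Lambda_\tau\le N^{1/\tau}\;.
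\label{eq:range}
\end{equation}
The right inequality holds because the logarithm in $\Lambda_\tau$ is at most $\log(1/\epsilon)\le N^{1/\tau}$. The left one holds at $N=(\log1/\epsilon)^\tau$, and $\Lambda_\tau$ increases with $N$.

\subsection{A filter that reaches the limit}

We prove (a). Since $N\log(1+1/(rN))\le1/r$, truncating the record to $\lfloor c_0/r\rfloor$ turns changes $\Lambda_\tau$ by at most a constant factor. We may thus assume $rN\le c_0$. The idea is to combine $\Delta^m$ with zeros at the few harmonics that it cannot suppress. Filters with zeros at the harmonics appear in Ref.~\cite{RuthBindel}. Here the zeros are multiple, in order to absorb the drift.

Fix $A=176e^3$ and an integer $B\ge5/\min(\sigma,1)$. Put $\lambda=\log(1/(\mu N))$. For small $c_0$ we have $\lambda\ge B$ and $\lambda\ge\frac12\log(1+1/(rN))$. For an integer $m$, set
\[
K=Bm\;,\qquad p=\lceil Bm/\lambda\rceil\le m\;,\qquad L=\lfloor N/6m\rfloor\;,
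\]
and choose the largest $m$ for which
\begin{equation}
24A\,p\,(2K)^\tau\le\gamma N\;.
\label{eq:budget}
\end{equation}
This condition holds whenever $m^\tau(1+m/\lambda)\le cN$, so $m\ge c\Lambda_\tau$ by Eq.~\eqref{eq:range}. It implies $L\ge N/(12m)$ and $8\mu p\le\delta$. Also $\mu pL\le1$. Hence Lemma~1 and Eq.~\eqref{eq:far} are available.

Let $\mathcal N$ be the set of $k$ with $0<|k|\le K$ and $\langle k\cdot\omega\rangle<A/L$. The points $k\cdot\omega$ with $|k|\le K$, which include $0$, are at least $\gamma(2K)^{-\tau}$ apart on the circle. So $\#\mathcal N\le2A(2K)^\tau/(\gamma L)$, and Eq.~\eqref{eq:budget} gives $p\,\#\mathcal N\le m$. Define
\begin{equation}
\mathcal W=\Delta^m\prod_{k\in\mathcal N}\big(T^L-e^{iLk\cdot\omega}\big)^p\;.
\end{equation}
This filter is real, because $\mathcal N=-\mathcal N$. It has at most $3mL\le N/2$ weights, whose moduli sum to at most $4^m$.

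Apply $\mathcal W$ to Eq.~\eqref{eq:twoscale}. The terms with $k=0$ or $k\in\mathcal N$ are annihilated exactly. By Eq.~\eqref{eq:far}, the others contribute at most $C(44/A)^m(1+e)^m\le Ce^{-3m}$. The remainder contributes at most $C4^m(e^{-\sigma Bm}+e^{-Bm})\le Ce^{-3m}$. Thus $|\mathcal Wu|\le C_1e^{-3m}$ on all regular records.

For the response to a step, note that $|\hat\Delta(\xi)|\ge|1-e^{iL\xi}|^2/\pi$ on $|\xi|\le\pi/L$. The mean of $\log|e^{iL\xi}-e^{i\vartheta}|$ over this interval vanishes for every real $\vartheta$. Hence the mean of $\log|\hat{\mathcal W}|$ is at least $-m\log\pi$, and $|\hat{\mathcal W}|\ge\pi^{-m}$ somewhere in the interval. By Eq.~\eqref{eq:step}, some tail satisfies $|s_j|\ge\pi^{-m}/(3\pi m)$.

Start the window at turn $n_0-j$, which keeps it inside the record. Accept the record if the output has modulus at most $C_1e^{-3m}$. This test rejects every step larger than $6\pi C_1m\,\pi^me^{-3m}\le Ce^{-m}$. The constant is absorbed by Eq.~\eqref{eq:range}, and (a) follows. \hfill$\square$

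\subsection{Jumps that no method can see}

The lower bounds rest on an interpolation lemma, proved by the classical device of peak functions and diagonal dominance.

\medskip
\noindent{\bf Lemma 2.} {\it Assume Eq.~\eqref{eq:dual}. Let $E>0$ and $\lambda'=\log(1+E/N)$. For any real $b_0,\dots,b_N$ there is a real function $\Gamma(\theta,t)$, a trigonometric polynomial in $\theta$ and a polynomial in $t$, such that $\Gamma(n\omega,n)=b_n$ and
\begin{equation}
|\Gamma|\le2(N+1)\max_n|b_n|\;\exp\Big(C\big[1+\lambda'+(N\lambda')^{1/(\tau'+1)}\big]\Big)
\label{eq:interp}
\end{equation}
whenever $|\mathrm{Im}\,\theta|\le1$ and $t$ is within $E$ of $[0,N]$.}
\medskip

\noindent{\it Proof.} For an integer $K$ and an odd integer $p$, put
\[
\chi(\theta,t)=\left[\frac{\mathsf T_p(t/2N)}{p\,t/2N}\right]^2\prod_{i=1}^d\left[\frac{\sin(K\theta_i/2)}{K\sin(\theta_i/2)}\right]^2,
\]
where $\mathsf T_p$ is the Chebyshev polynomial. Then $\chi(0,0)=1$. For real $\theta\in[-\pi,\pi]^d$ and $|t|\le N$, use the coordinates $\zeta=(K\theta,pt/2N)\in\mathbb R^{d+1}$. Since $|\mathsf T_p(x)|\le\min(1,p|x|)$ on $[-1,1]$, we have $0\le\chi\le\prod_i\min(1,\pi^2/\zeta_i^2)$.

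Fix $q$ such that $(1+\pi^4/q^2)^{d+1}\le3/2$, and suppose that
\begin{equation}
p\,K^{\tau'}\ge C_2N\;,\qquad C_2=2q\,(q/\gamma)^{\tau'}\;.
\label{eq:sep}
\end{equation}
The points $(n\omega,n)$ with $|n|\le N$ are then at least $q$ apart in the coordinates $\zeta$. Indeed, either $|n-n'|\ge2Nq/p$, or Eq.~\eqref{eq:dual} gives $K\langle(n-n')\omega\rangle\ge q$. Each half-open cube of side $q$ centred on $q\mathbb Z^{d+1}$ thus holds at most one point, and the central cube holds only the origin. As $\sum_{j\ne0}(|j|-\frac12)^{-2}=\pi^2$,
\[
\sum_{0<|n|\le N}\chi(n\omega,n)\le(1+\pi^4/q^2)^{d+1}-1\le1/2\;.
\]
The matrix $\chi((n-n')\omega,n-n')$, with $0\le n,n'\le N$, is therefore within $1/2$ of the identity in the maximum norm. So the data are interpolated by $\Gamma=\sum_na_n\chi(\theta-n\omega,t-n)$, with $\max|a_n|\le2\max|b_n|$.

For $|\mathrm{Im}\,\theta|\le1$, the trigonometric factor of $\chi$ is at most $e^{dK}$. The polynomial $\mathsf T_p(x)/(px)$ is bounded by $1$ on $[-1,1]$. By Bernstein's lemma it is bounded elsewhere by $|x+\sqrt{x^2-1}|^p$, with the branch of modulus at least one. Our arguments $x$ lie within $E/2N$ of $[-\frac12,\frac12]$, where this modulus is at most $1+CE/N\le e^{C\lambda'}$. Hence $|\chi|\le e^{C(K+p\lambda')}$.

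Take $K=\lceil(C_2N\lambda')^{1/(\tau'+1)}\rceil$, and let $p$ be the least odd integer not below $K/\lambda'$. Then Eq.~\eqref{eq:sep} holds and $p\lambda'\le K+2\lambda'$, which gives Eq.~\eqref{eq:interp}. \hfill$\square$

\medskip
To prove (b), write the linear lattice in action-angle variables as $F(\theta,I)=(\theta+\omega,I)$, with the torus $I_*=(1,\dots,1)$. Passing to Cartesian variables near this torus only changes constants. The damped map $f(\theta,I)=(\theta+\omega,e^{-\epsilon}I)$ has the orbit $(n\omega,e^{-\epsilon n}I_*)$, which stays near the torus for $N\le c/\epsilon$. Its phase advance in the first plane is the regular record $u_n=\omega_1$.

Apply Lemma~2 with $b_n=J\max(n-n_0,0)$ and $E=\epsilon^{-1/2}+1$. By Eq.~\eqref{eq:range}, the quantities $\log N$, $\lambda'$ and $\log(1/\epsilon)$ are all at most $C\Lambda_{\tau'}$. Hence $|\Gamma|\le\epsilon$ for $J=\exp(-C\Lambda_{\tau'})$, if $C$ is large enough. With ${\bf e}_1$ the first unit vector, put
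\[
\Phi_t(\theta,I)=(\theta+\Gamma(\theta,t)\,{\bf e}_1,\;I)\;.
\]
By Cauchy's estimate, $\Phi_t$ has a holomorphic inverse on $|\mathrm{Im}\,\theta|<1/2$, and both maps are within $\epsilon$ of the identity. Consequently
\[
\Phi_{t+1}\circ f\circ\Phi_t^{-1}=F+\epsilon\,g(\cdot,\sqrt\epsilon\,t)\;,
\]
with $g$ satisfying (ii). This system has the orbit $(n\omega+b_n{\bf e}_1,e^{-\epsilon n}I_*)$. Its record is regular, and it coincides in every coordinate with the first orbit after a jump $J$ has been added to the phase advance. A test would have to both accept and reject these data, so $J_*\ge J$.

For (c), let the damping itself serve as the clock. The function $t(I)=-\epsilon^{-1}\log I_1$ equals $n$ along the orbit, and $|t(I)|\le1/\epsilon$ for complex $|I_1-1|\le1/2$. Apply Lemma~2 with $E=1/\epsilon$, so that $\lambda'\le C\log(1/\epsilon)$. For the value of $J$ in (c), again $|\Gamma|\le\epsilon$. With $\Phi(\theta,I)=(\theta+\Gamma(\theta,t(I))\,{\bf e}_1,I)$, the time-independent map $\Phi\circ f\circ\Phi^{-1}$ is admissible and has the same orbit as above. \hfill$\square$

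\medskip
The last map is analytically conjugate to a damped linear rotation near the torus. Since Lemma~2 allows any sequence $b_n$, such a map can reproduce exactly every sufficiently small phase fluctuation, including one generated by chaotic motion.

\section{Application to tracking and experimental data}
\label{sec:appl}

\subsection{Diffusion maps from tracking}

The indicator is computed by $m$ passes of a running mean and a difference, in $O(mN)$ operations. It can replace the diffusion vector in a diffusion map, or in the quality factor of Ref.~\cite{Papaphilippou}. The Diophantine constants need not be known. For fixed $0<b<1/(d+1)$, the choice $m=\lfloor N^b\rfloor$, $L=\lfloor N/2m\rfloor$ meets the condition on $L$ in Theorem~1 for almost every $\omega$, once $N$ is large.

Long trajectories are analysed with a sliding window. Since the origin of time is arbitrary, Theorem~1 applies anew whenever the orbit is within $r$ of a Diophantine torus of the instantaneous lattice, with the constants of that torus.

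\subsection{Centroid of a kicked bunch}

Experimental frequency maps use the centroid of a small bunch kicked to a large amplitude. All particles then start near one torus with nearly equal phases, so the centroid amplitude does not vanish and its phase advance is an admissible signal. A mean field $g^a=P^{-1}\sum_bW(x^a,x^b)$, with a bounded holomorphic kernel $W$, satisfies (ii) uniformly in $P$.

Theorem~1 therefore covers the self-consistent motion of the bunch, together with damping and the onset of decoherence, and no model of the signal envelope is needed. The window is limited to $c_0/r$ turns, where $r$ is the larger of $\sqrt\epsilon$ and the amplitude spread of the bunch.

\section{Summary}

Damping gives the usual tune diffusion indicator a floor of order $\epsilon N$. Iterating the tune difference lowers the floor to $\exp(-c\,\epsilon^{-1/(2\tau+2)})$, also in the presence of ramps and weak collective forces, and preserves the response to broad-band tune fluctuations. For badly approximable tunes, Eq.~\eqref{eq:law} gives the worst-case resolution of the best possible method, and the iterated indicator attains it with a window of the order of the square root of the damping time.

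The bounds are asymptotic and their constants are not optimised, so the gain for a given ring has to be established by tracking. Quantum excitation and monitor noise are not included, and would add floors of their own. Strong space charge and bunches that fill the aperture are outside the model. As with any finite-time indicator, chaos that is too slow to show within the window is not detected. For static damping alone, Theorem~2 leaves open whether records much longer than $\epsilon^{-1/2}$ turns allow a better resolution.

\begin{thebibliography}{99}
\bibitem{Zampetakis} M.~Zampetakis {\it et al.}, ``Interplay of space charge, intrabeam scattering and synchrotron radiation in the Compact Linear Collider damping rings'', arXiv:2308.02196.
\bibitem{Laskar93} J.~Laskar, Physica D {\bf 67}, 257 (1993).
\bibitem{Laskar99} J.~Laskar, ``Introduction to frequency map analysis'', in {\it Hamiltonian Systems with Three or More Degrees of Freedom} (Kluwer, 1999).
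\bibitem{Papaphilippou} Y.~Papaphilippou, ``Detecting chaos in particle accelerators through the frequency map analysis method'', Chaos {\bf 24}, 024412 (2014), arXiv:1406.1545.
\bibitem{Bartolini} R.~Bartolini, A.~Bazzani, M.~Giovannozzi, W.~Scandale and E.~Todesco, Part. Accel. {\bf 52}, 147 (1996).
\bibitem{Bazzani} A.~Bazzani, M.~Giovannozzi, C.~E.~Montanari and G.~Turchetti, ``Performance analysis of indicators of chaos for nonlinear dynamical systems'', arXiv:2304.08340.
\bibitem{LGJV} R.~de~la~Llave, A.~Gonz\'alez, \`A.~Jorba and J.~Villanueva, Nonlinearity {\bf 18}, 855 (2005).
\bibitem{Neishtadt} A.~I.~Neishtadt, J. Appl. Math. Mech. {\bf 48}, 133 (1984).
\bibitem{Simo} C.~Sim\'o, ``Averaging under fast quasiperiodic forcing'', in {\it Hamiltonian Mechanics: Integrability and Chaotic Behavior} (Plenum, 1994).
\bibitem{CHL} D.~Cohen, E.~Hairer and C.~Lubich, Found. Comput. Math. {\bf 3}, 327 (2003).
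\bibitem{DasYorke} S.~Das and J.~A.~Yorke, Nonlinearity {\bf 31}, 491 (2018).
\bibitem{SanderMeiss} E.~Sander and J.~D.~Meiss, Physica D {\bf 411}, 132569 (2020).
\bibitem{TongLiFMA} Z.~Tong and Y.~Li, ``Laskar's frequency map analysis revisited'', arXiv:2608.02182.
\bibitem{TongLiOpt} Z.~Tong and Y.~Li, ``Optimal rates of uniform convergence for weighted Birkhoff averages via almost all rotations'', arXiv:2607.06907.
\bibitem{RuthBindel} M.~Ruth and D.~Bindel, ``Finding Birkhoff averages via adaptive filtering'', arXiv:2403.19003.
\bibitem{Celletti} A.~Celletti, C.~Froeschl\'e and E.~Lega, Discrete Contin. Dyn. Syst. {\bf 16}, 757 (2006).
\bibitem{Locatelli} U.~Locatelli and L.~Stefanelli, ``Quasi-periodic motions in a special class of dynamical equations with dissipative effects: a pair of detection methods'', arXiv:1401.0681.
\bibitem{TongLiDecay} Z.~Tong and Y.~Li, ``Quantitative uniform exponential acceleration of averages along decaying waves'', arXiv:2408.09398.
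\bibitem{Russo} G.~Russo, G.~Franchetti, M.~Giovannozzi and E.~H.~Maclean, ``Harmonic analysis of non-stationary signals with application to LHC beam measurements'', arXiv:2409.05406.
\bibitem{FuLaskar} Y.~N.~Fu and J.~Laskar, Astron. Astrophys. {\bf 628}, A84 (2019).
\bibitem{Unser} M.~Unser, A.~Aldroubi and M.~Eden, IEEE Trans. Inf. Theory {\bf 38}, 864 (1992).
\bibitem{Cassels} J.~W.~S.~Cassels, {\it An Introduction to Diophantine Approximation} (Cambridge University Press, 1957).
\end{thebibliography}

\end{document}
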